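# Short proofs of the correlation theorems for countable Markov shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kao and Martone counted the periodic orbits of a countable Markov shift along which two potentials have sums near $(t,mt)$. They found the exponential growth rate, and an estimate of order $e^{Ht}t^{-3/2}$ on each cylinder. We obtain the growth rate by a short concatenation argument that uses only a Gibbs measure. Independently, we obtain the exact asymptotic, on cylinders and globally, from one resolvent limit and dominated convergence. Both proofs work under weaker hypotheses.

## 1. Introduction

Let $(\Sigma,\sigma)$ be a topologically mixing one-sided Markov shift on a countable alphabet. Assume BIP: some finite set of letters contains a predecessor and a successor of every letter. All words are admissible, and $[w]$ is the cylinder of the word $w$.

Let $f,g:\Sigma\to\mathbb R$ be locally Hölder: for some $\kappa\in(0,1)$, they vary by at most $C\kappa^n$ on each cylinder of length $n\ge1$. Put $\mathbf f=(f,g)$, and write $S_n$ for Birkhoff sums.

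A *loop* is a word $w$ with $w^\infty=www\cdots\in\Sigma$. Its *period* is $\ell(w)=S_{|w|}\mathbf f(w^\infty)\in\mathbb R^2$. The potentials are *independent* if no nontrivial linear combination of them is arithmetic. Equivalently, no $\theta\in\mathbb R^2\setminus\{0\}$ satisfies $\theta\cdot\ell(w)\in\mathbb Z$ for all loops $w$.

Fix $\xi>0$. For a slope $m$, and for $p$ a cylinder or $p=\Sigma$, define
$$
I(t)=(t,t+\xi)\times(mt,mt+\xi),\qquad
\mathcal M(n,t)=\{x:\sigma^nx=x,\ S_n\mathbf f(x)\in I(t)\},
$$
$$
M_p(t)=\sum_{n\ge1}\frac1n\,\#\big(\mathcal M(n,t)\cap p\big),\qquad M(t)=M_\Sigma(t).
$$

### Known results

For finite alphabets, the asymptotics of such counts are due to Lalley [L], with other proofs by Sharp [Sh1] and Babillot–Ledrappier [BL]. Applications to length spectra appear in [SS, Sh2, DM]. Chow and Oh [CO] treat Anosov groups by local mixing.

For countable alphabets, Kao and Martone [KM] assume the following.

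> **(KM)** The potentials $f,g$ are independent, have positive infima, and $f-g$ is bounded. The series $\sum_c e^{-s\sup_{[c]}f}$, taken over all letters $c$, has a critical exponent $d(f)\in(0,\infty)$ and diverges at $s=d(f)$.

The last condition is the *strong entropy gap*. The *Manhattan curve* is the curve $P(-af-bg)=0$, where $P$ is the pressure. It is taken in the quadrant $a,b\ge0$, or extended past the axes within a region where $af+bg>0$. A slope $m$ is *admissible* if it is the slope of the normal at a point $(a,b)$ of this curve. Put $H=a+mb$. The main results of [KM] are:

- **Theorems A and C.** $t^{-1}\log M(t)\to H$, and $0<H<\infty$.
- **Theorem B.** For each cylinder $p$, the quantity $t^{3/2}e^{-Ht}M_p(t)$ lies asymptotically between constants $C_1(p)$ and $C_2(p)$, whose ratio tends to $1$ as $|p|\to\infty$.

Their application to cusped Hitchin representations follows from Theorems A and C.

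For the potentials coming from those representations, Kao [K] recently proved the global asymptotic for $M(t)$, uniformly on compact intervals of slopes. His proof repeats the argument of [KM] uniformly in $m$ and adds bounds that can be summed over cylinders.

### What is new

We work under the following hypothesis.

> **(H)** The potentials $f,g$ are locally Hölder and independent, and $\inf f>0$. The function $af+bg$ is bounded below, and $P(-af-bg)=0$. Both $f$ and $g$ are integrable for the invariant Gibbs measure $\mu$ of $-af-bg$.

Write $\mu(v)=\int v\,d\mu$, and set
$$\tau=\mu(f),\qquad m=\mu(g)/\tau,\qquad H=a+mb .$$

**Theorem 1.** *Under (H), $\ t^{-1}\log M(t)\to H$ as $t\to\infty$.*

**Theorem 2.** *Assume (H) and $f,g\in L^2(\mu)$. Then $V=\lim_n\frac1{n\tau}\mu\big((S_n(g-mf))^2\big)$ exists and is positive. For every cylinder $p$, and for $p=\Sigma$,*
$$
\lim_{t\to\infty}t^{3/2}e^{-Ht}M_p(t)=K\mu(p),\qquad
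K=\frac1{\sqrt{2\pi V}}\int_0^\xi e^{as}\,ds\int_0^\xi e^{bs}\,ds .
$$

Section 2 shows that (KM) implies these hypotheses at every admissible slope. Thus Theorem 1 gives Theorems A and C. Theorem 2 alone gives all three, with $C_1(p)=C_2(p)$. It also gives Kao's global asymptotic at each slope, for general potentials and with no entropy gap. We do not address the uniformity in $m$ proved in [K].

The main contribution is the proofs. The route of [KM], followed in [K], uses:

- holomorphic families of transfer operators and analytic perturbation theory;
- the complex Ruelle–Perron–Frobenius theorem;
- the Legendre transform of the pressure and a large deviation bound for the word length;
- counting estimates from [BCKM];
- a saddle-point local limit theorem for each $n$, followed by a Gaussian summation over $n$.

We use none of these, and we cite no counting, renewal or local limit theorem. For Theorem 1 we steer typical words into the box $I(t)$ by appending powers of finitely many fixed loops. For Theorem 2 we sum over $n$ first, and remove the weight $1/n$ with the ergodic theorem.

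Several of our devices are classical. Concatenating powers of loops is in the spirit of Bowen's specification and Benoist's Schottky semigroups. The renewal viewpoint is that of [Ba, BL, GH]. The comparison of periodic points with preimages is Lalley's [L], the coboundary in §4.1 is Gordin's [G], and the test functions in §4.4 follow Breiman [Br]. The half-period shift in §4.3 comes from the usual proof of the Riemann–Lebesgue lemma.

## 2. Standard facts

The letter $C$ denotes a constant that may change from line to line. For a locally Hölder function $v$ and $k\ge0$, summing a geometric series gives
$$
|S_nv(x)-S_nv(y)|\le C\kappa^k\quad\text{if $x,y$ share their first $n+k$ letters.}\tag{D}
$$
Let $\operatorname{dist}(x,y)=\kappa^j$, where $j$ is the length of the common prefix of $x$ and $y$. Let $\mathcal B$ be the Banach algebra of Lipschitz functions $\Sigma\to\mathbb C$, with norm $\|v\|=\sup|v|+\operatorname{Lip}(v)$.

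We quote two textbook facts about the single real potential $-af-bg$, which is bounded above and has pressure zero. See [MU, Theorems 2.2.4, 2.2.9, 2.4.6, Corollary 2.7.5] and [Sar].

**Gibbs measure.** There is an ergodic invariant probability measure $\mu$ such that, for all $x$ and $n$,
$$
C^{-1}\le \mu[x_1\dots x_n]\,e^{aS_nf(x)+bS_ng(x)}\le C.\tag{G}
$$
In particular, $\mu$ has full support. It is an equilibrium state if $af+bg$ is integrable.

**Ruelle–Perron–Frobenius theorem** (used only in §4). There is a real $\beta\in\mathcal B$ with the following property. Put
$$\varphi=-af-bg+\beta-\beta\circ\sigma,\qquad Lv(x)=\sum_{\sigma y=x}e^{\varphi(y)}v(y).$$
Then $L1=1$, and $\mu(Lv)=\mu(v)$ for $v\in L^1(\mu)$. Moreover, for some $\gamma\in(0,1)$,
$$
\|L^nv-\mu(v)\|\le C\gamma^n\|v\|\qquad(v\in\mathcal B).\tag{R}
$$

**The hypotheses of Kao and Martone imply ours.** Assume (KM), and let $(a,b)$ lie on the Manhattan curve. Since $f-g$ is bounded, (G) gives $\mu[c]\asymp e^{-(a+b)\sup_{[c]}f}$ for letters $c$. These numbers are summable, so $a+b>d(f)$. Hence $\mu(e^{\varepsilon f})<\infty$ for small $\varepsilon>0$, and $f,g\in L^2(\mu)$.

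By the variational principle, $a'\mu(f)+b'\mu(g)$ is at least the entropy of $\mu$ for every $(a',b')$ on the extended curve, with equality at $(a,b)$. So the normal at $(a,b)$ has slope $\mu(g)/\mu(f)$, and the two definitions of $m$ agree. Finally, $H=\mu(af+bg)/\tau>0$.

## 3. Proof of Theorem 1

We have $M(t)=\sum 1/|w|$, summed over the loops with $\ell(w)\in I(t)$. Every such loop has length at most $(t+\xi)/\inf f$.

**Upper bound.** By (G), each such loop satisfies $\mu[w]\ge C^{-1}e^{-Ht}$. Distinct words of equal length have disjoint cylinders. Therefore $M(t)\le Cte^{Ht}$ for large $t$.

The lower bound takes four steps.

**Step 1: lengthening a block.** Let $u$ and $W$ be loops, and suppose that $W$ contains the subword $u^N$, where $N\ge1$. Replace this subword by $u^{N+j}$ to obtain a loop $W'$. Then
$$
|\ell(W')-\ell(W)-j\ell(u)|\le C_0\kappa^N,\tag{1}
$$
with $C_0$ depending only on $\mathbf f$.

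To see this, rotate the loops so that $W$ begins with $u^N$ and $W'=u^jW$. The sequences $(u^jW)^\infty$ and $u^\infty$ share their first $j|u|+N$ letters. The sequences $(Wu^j)^\infty$ and $W^\infty$ share their first $|W|+N$ letters. Now apply (D) twice.

**Step 2: $g_0=g-mf$ has periodic sums of both signs.** Suppose that all its periodic sums are $\le0$; the other case is symmetric. By independence, its sum along some loop $u$ is $-\delta<0$. We may assume that $u$ is not a proper power.

Let $r(x)$ be the first return time to $A=[u^N]$. Kac's formula gives
$$\int_A S_{r(x)}g_0(x)\,d\mu(x)=\mu(g_0)=0.$$
For almost every $x\in A$, the word $w=x_1\dots x_{r(x)}$ is a loop, and $x$ shares its first $r(x)+N$ letters with $w^\infty$. By (D), the integrand is at most $C\kappa^N$. On $[u^{N+1}]$ we have $w=u$, so there the integrand is at most $C\kappa^N-\delta$. Thus
$$\delta\,\mu[u^{N+1}]\le C\kappa^N\mu[u^N].$$
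This fails for large $N$, because (G) bounds $\mu[u^{N+1}]/\mu[u^N]$ away from zero.

**Step 3: finitely many loops suffice to steer.** By Step 2, there are loops $u_1,u_2$ whose periods lie on opposite sides of the line $\mathbb R(1,m)$. Both periods have positive first coordinate. So they form a basis of $\mathbb R^2$ in which $(1,m)$ has positive coordinates.

Every proper closed subgroup of $\mathbb R^2$ lies in a set $\{z:\theta\cdot z\in\mathbb Z\}$ with $\theta\ne0$. By independence, the periods therefore generate a dense subgroup of $\mathbb R^2$. A closed subsemigroup of a compact group is a subgroup, so finite sums of periods are dense in the torus
$$\mathbb R^2/\big(\mathbb Z\ell(u_1)+\mathbb Z\ell(u_2)\big).$$
By compactness, finitely many of these sums are $\xi/4$-dense. Let $u_3,\dots,u_J$ be the loops they involve. Then there is a constant $Q$ such that every $z\in\mathbb R^2$ whose two coordinates in the basis $\ell(u_1),\ell(u_2)$ exceed $Q$ satisfies
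$$
\Big|z-\sum_{i=1}^J j_i\,\ell(u_i)\Big|\le\frac\xi4\quad\text{for some integers } j_i\ge0.\tag{2}
$$

**Step 4: steering typical words.** Fix $N$ with $JC_0\kappa^N<\xi/4$. By mixing, some word $B$ contains $u_1^N,\dots,u_J^N$ as disjoint subwords. By BIP and mixing, every word $w$ extends to a loop $W=wcBc'$, with $c,c'$ taken from a fixed finite set of words. By (D),
$$\ell(W)=S_{|w|}\mathbf f(x)+O(1)\qquad(x\in[w]).$$

Fix $\varepsilon\in(0,1)$ and let $n=\lfloor(1-\varepsilon)t/\tau\rfloor$. By the ergodic theorem,
$$S_n\mathbf f=(1-\varepsilon)t\,(1,m)+o(t)$$
uniformly on a set of measure at least $1/2$. By (G), each cylinder $[w]$ of length $n$ meeting this set has measure $e^{-(1-\varepsilon)Ht+o(t)}$. So there are at least $e^{(1-\varepsilon)Ht-o(t)}$ such words $w$.

For each of them, the vector $z$ from $\ell(W)$ to the centre of $I(t)$ equals $\varepsilon t(1,m)+o(t)$, uniformly in $w$. For large $t$ we can therefore choose integers $j_i$ as in (2). Inside $B$, replace the blocks $u_i^N$ by $u_i^{N+j_i}$, one at a time. By (1) and (2), the period of the resulting loop is at distance less than $\xi/2$ from the centre of $I(t)$, so it lies in $I(t)$.

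This loop begins with $w$ and has length $O(t)$. Distinct words $w$ thus give distinct loops, and
$$M(t)\ge e^{(1-\varepsilon)Ht-o(t)}.$$
Let $\varepsilon\to0$. ∎

## 4. Proof of Theorem 2

This section does not use §3.

### 4.1. One operator estimate

**Lemma 3.** *Let $F:\Sigma\to\mathbb R^2$ be locally Hölder. Let $E\in C^1(\mathbb R^2)$ satisfy $|E(z)|+|\nabla E(z)|\le A(1+|z|)^j$, with $j\in\{0,1,2\}$. For each word $w$ of length $n$ and each $v\in\mathcal B$,*
$$
\big\|L^n\big(1_{[w]}\,E(S_nF)\,v\big)\big\|\le CA\int_{[w]}(1+|S_nF|)^j\,\big(|v|+\kappa^n\|v\|\big)\,d\mu ,
$$
*where $C$ does not depend on $n,w,v,E$.*

*Proof.* On the set $X=\{x:wx\in\Sigma\}$, the function on the left equals
$$e^{S_n\varphi(wx)}\cdot E(S_nF(wx))\cdot v(wx),$$
and it vanishes elsewhere. Since $X$ is a union of cylinders of length one, extension by zero at most doubles the norm. Let $y\in[w]$. By (D) and (G), the norms of the three factors on $X$ are at most
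$$C\mu[w],\qquad CA(1+|S_nF(y)|)^j,\qquad |v(y)|+2\kappa^n\|v\|.$$
Multiply these bounds and average over $y\in[w]$. ∎

Summing over $w$ gives the same estimate with $[w]$ replaced by $\Sigma$. In particular, $Lf,Lg\in\mathcal B$. Since $\mu(g-mf)=0$, the series $\chi=\sum_{n\ge1}L^n(g-mf)$ converges in $\mathcal B$ by (R). Put
$$G=g-mf+\chi-\chi\circ\sigma .$$
Since $L(\chi\circ\sigma)=\chi$, we have $LG=0$. Hence the functions $G\circ\sigma^j$ are orthogonal in $L^2(\mu)$, and $V=\mu(G^2)/\tau$. The continuous function $G$ has the same periodic sums as $g-mf$. By independence it is not identically zero, so $V>0$.

From now on, for $\theta\in\mathbb R^2$, set
$$
F=(f,G),\qquad L_\theta v=L(e^{i\theta\cdot F}v),\qquad q(\theta)=\tau\big(-i\theta_1+\tfrac12V\theta_2^2\big).
$$
Then $L_\theta^nv=L^n(e^{i\theta\cdot S_nF}v)$ and $|q(\theta)|\asymp|\theta_1|+\theta_2^2$. Apply Lemma 3 with $E(z)$ equal in turn to
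$$e^{i\theta\cdot z},\qquad e^{i\theta\cdot z}-e^{i\theta'\cdot z},\qquad e^{i\theta\cdot z}-1-i\theta\cdot z,$$
and with $j=0,1,2$ respectively. For $\theta,\theta'$ in any bounded set we obtain
$$\|L_\theta^nv\|\le C\big(\mu(|v|)+\kappa^n\|v\|\big),\tag{3}$$
$$\|L_\theta-L_{\theta'}\|\le C|\theta-\theta'|,\tag{4}$$
$$\|L_\theta1-1\|\le|\theta_1|\,\|Lf\|+C|\theta|^2\le C|q(\theta)|.\tag{5}$$
In (5) we used $LG=0$. Also, the second-order expansion of the characteristic function of $F\in L^2(\mu)$ gives
$$1-\mu(e^{i\theta\cdot F})=q(\theta)(1+o(1))\qquad(\theta\to0).\tag{6}$$

### 4.2. The resolvent

Let $\Pi v=\mu(v)$, regarded as a constant function.

**Lemma 4.** *For $\theta\ne0$, the inverse $R_\theta=(1-L_\theta)^{-1}$ exists on $\mathcal B$. As $\theta\to0$, $\ q(\theta)R_\theta\to\Pi$ in operator norm.*

*Proof.* By (3), the spectrum of $L_\theta$ lies in the closed unit disc. Suppose it contains $1$. Then $1$ is a boundary point of the spectrum, hence an approximate eigenvalue: there are $v_j$ with $\|v_j\|=1$ and $\|L_\theta v_j-v_j\|\to0$.

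Since $\Sigma$ is separable, a subsequence converges pointwise to some $v\in\mathcal B$. By dominated convergence, $L_\theta v=v$. Passing to the limit in (3) gives $1\le C(\mu(|v|)+\kappa^n)$ for every $n$, so $v\ne0$. Next, $|v|\le L^n|v|\to\mu(|v|)$. As $\mu$ has full support, $|v|$ is constant. The equation
$$v(x)=\sum_{\sigma y=x}e^{\varphi(y)}\,e^{i\theta\cdot F(y)}v(y)$$
now writes a point of a circle as an average, with positive weights, of points of that circle. Hence $e^{i\theta\cdot F}v=v\circ\sigma$. It follows that
$$(\theta_1-m\theta_2,\theta_2)\cdot\ell(w)\in2\pi\mathbb Z$$
for every loop $w$. By independence, $\theta=0$. This proves the first assertion.

For the second, let $\|h\|\le1$ and write $R_\theta h=c+v$, with $c$ constant and $\mu(v)=0$. Then
$$(1-L)v=h+(L_\theta-L)v+c\,(L_\theta1-1).\tag{7}$$
By (R), $1-L$ has a bounded inverse on functions of mean zero. So (4) and (5) give $\|v\|\le C(1+|\theta|\,\|v\|+|cq(\theta)|)$. For small $\theta$ this becomes
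$$\|v\|\le C(1+|cq(\theta)|).$$
Now integrate (7) against $\mu$, using (4) and (6):
$$cq(\theta)(1+o(1))=\mu(h)+O\big(|\theta|(1+|cq(\theta)|)\big).$$
Thus $cq(\theta)=\mu(h)+o(1)$ and $\|v\|=O(1)$, uniformly in $h$. Hence $q(\theta)R_\theta h\to\mu(h)$ uniformly in $h$. ∎

Away from $0$, the operator $R_\theta$ is continuous in $\theta$ by (4). Combining Lemma 4 with the identity $R_\theta-R_{\theta'}=R_\theta(L_\theta-L_{\theta'})R_{\theta'}$, we get, on bounded sets,
$$
\|R_\theta\|\le\frac C{|q(\theta)|},\qquad \|R_\theta-R_{\theta'}\|\le\frac{C|\theta-\theta'|}{|q(\theta)q(\theta')|}.\tag{8}
$$

### 4.3. One Fourier integral

We have $q(x/t,y/\sqrt t)=q(x,y)/t$. So the set $\{|q|<s\}$ has area proportional to $s^{3/2}$. Consequently $1/|q|$ is locally integrable, and $1/|q|^2$ is integrable near infinity.

**Lemma 5.** *Let $\Phi:\mathbb R^2\setminus\{0\}\to\mathbb C$ have bounded support. Suppose that $q(\theta)\Phi(\theta)\to c$ as $\theta\to0$, and that*
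$$|\Phi(\theta)-\Phi(\theta')|\le \frac{C|\theta-\theta'|}{|q(\theta)q(\theta')|}\qquad\text{for }|\theta-\theta'|\le1 .$$
*Then*
$$\lim_{t\to\infty}\sqrt t\int e^{-it\theta_1}\Phi(\theta)\,d\theta=\frac{(2\pi)^2\,c}{\tau\sqrt{2\pi V}}.$$

*Proof.* The function $\Phi$ is integrable. Put $\Phi_t(x,y)=t^{-1}\Phi(x/t,y/\sqrt t)$, so that $\Phi_t\to c/q$ pointwise. Since $e^{-ix}$ changes sign under $x\mapsto x+\pi$,
$$
\sqrt t\int e^{-it\theta_1}\Phi\,d\theta=\iint e^{-ix}\Phi_t\,dx\,dy=\frac12\iint e^{-ix}\big(\Phi_t(x,y)-\Phi_t(x+\pi,y)\big)\,dx\,dy .
$$
For $t\ge\pi$, the last integrand is bounded by $C/|q(x,y)\,q(x+\pi,y)|$. This function is integrable near each of its two singularities and near infinity. By dominated convergence, the limit is
$$
\frac c2\iint e^{-ix}\Big(\frac1{q(x,y)}-\frac1{q(x+\pi,y)}\Big)\,dx\,dy .
$$
For $y\ne0$, the bracket equals $\int e^{ixs}k_y(s)\,ds$, where
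$$k_y(s)=\tau^{-1}(1-e^{i\pi s})\,e^{-sVy^2/2}\,1_{s>0}.$$
The function $k_y$ is continuous and integrable, and the bracket is integrable in $x$. By Fourier inversion, the integral in $x$ is $2\pi k_y(1)=4\pi\tau^{-1}e^{-Vy^2/2}$. Integrating in $y$ gives the result. ∎

### 4.4. Counting preimages

Fix $k\ge1$, and choose a point $o_w\in[w]$ for each word $w$ of length $k$. Let $\psi\in L^2(\mu)$ be nonnegative and constant on cylinders of length $k$. Define measures on $\mathbb R^2$ by
$$
\nu_n=\sum_{|w|=k}\ \sum_{\substack{y\in[w]\\ \sigma^ny=o_w}}\psi(y)\,e^{S_n\varphi(y)}\,\delta_{S_nF(y)},\qquad \nu=\sum_{n\ge k}\nu_n .
$$
Write $\mathbf t=(t,0)$.

**Proposition 6.** *For every continuous function $U$ on $\mathbb R^2$ with compact support,*
$$
\lim_{t\to\infty}\sqrt t\int U(z-\mathbf t)\,d\nu(z)=\frac{\mu(\psi)}{\tau\sqrt{2\pi V}}\int U(z)\,dz .\tag{9}
$$

*Proof.* For a bounded operator $A$ on $\mathcal B$, put
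$$T_\theta(A)=\sum_{|w|=k}\psi(o_w)\,\big(AL_\theta^k1_{[w]}\big)(o_w).$$
Lemma 3 shows that, for $\theta,\theta'$ in a bounded set, these linear functionals satisfy
$$\|T_\theta\|\le C\mu(\psi),\qquad \|T_\theta-T_{\theta'}\|\le C|\theta-\theta'|\,\mu\big(\psi\,(1+|S_kF|)\big).$$
The last integral is finite by Cauchy–Schwarz. From the definitions,
$$T_0(\Pi)=\mu(\psi),\qquad \int e^{i\theta\cdot z}\,d\nu_n(z)=T_\theta(L_\theta^{n-k}).$$

Let $\omega(z)=\omega_0(z_1)\omega_0(z_2)$, where $\omega_0(s)=(\sin^2s+\sin^2(\sqrt2s))/s^2$. The function $\omega$ is continuous, integrable and strictly positive. The Fourier transform of $\omega_0$ is a sum of two tent functions.

We first prove (9) for $U(z)=e^{i\zeta\cdot z}\omega(z)$, where $\zeta\in\mathbb R^2$. In this case $U(z)=\int e^{i\theta\cdot z}\hat U(\theta)\,d\theta$, where $\hat U$ is Lipschitz with compact support and $\hat U(0)=(2\pi)^{-2}\int U$. For $0<r<1$, Fubini's theorem gives
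$$
\sum_{n\ge k}r^{n-k}\int U(z-\mathbf t)\,d\nu_n(z)=\int e^{-it\theta_1}\,\hat U(\theta)\,T_\theta\big((1-rL_\theta)^{-1}\big)\,d\theta .
$$
By (3), $(1-r)\|(1-rL_\theta)^{-1}\|\le C$ on the support of $\hat U$. Hence, by (8), the operator
$$(1-rL_\theta)^{-1}=R_\theta-(1-r)(1-rL_\theta)^{-1}L_\theta R_\theta$$
has norm at most $C/|q(\theta)|$ there. So we may let $r\uparrow1$ on the right by dominated convergence. On the left we use monotone convergence when $\zeta=0$, and then dominated convergence for all $\zeta$. This gives
$$
\int U(z-\mathbf t)\,d\nu(z)=\int e^{-it\theta_1}\Phi(\theta)\,d\theta,\qquad \Phi(\theta)=\hat U(\theta)\,T_\theta(R_\theta).
$$
By (8) and Lemma 4, $\Phi$ satisfies the hypotheses of Lemma 5 with $c=\hat U(0)\mu(\psi)$. This proves (9) for these functions $U$.

In other words, the Fourier transforms of the finite positive measures $\sqrt t\,\omega(z)\,d\nu(z+\mathbf t)$ converge pointwise to that of $\frac{\mu(\psi)}{\tau\sqrt{2\pi V}}\,\omega(z)\,dz$. By Lévy's continuity theorem, the measures converge weakly. For $U$ continuous with compact support, test them against $U/\omega$ to obtain (9). ∎

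### 4.5. Counting periodic points

Let $U(z)=e^{az_1+b(z_2+mz_1)}$ if both $z_1$ and $z_2+mz_1$ lie in $(0,\xi)$, and let $U(z)=0$ otherwise. Then $\int U=K\sqrt{2\pi V}$. Coboundaries do not affect periodic sums, so
$$
e^{-Ht}\,1_{\mathcal M(n,t)}(x)=e^{S_n\varphi(x)}\,U(S_nF(x)-\mathbf t)\qquad\text{whenever }\sigma^nx=x.\tag{10}
$$

**Comparison with preimages.** Let $n\ge k=|w|$. The map $x\mapsto y=x_1\dots x_no_w$ is a bijection from $\{x\in[w]:\sigma^nx=x\}$ onto $\{y\in[w]:\sigma^ny=o_w\}$. The points $x$ and $y$ share their first $n+k$ letters. By (D), passing from $x$ to $y$ changes $S_n\varphi$ and $S_nF$ by at most $\varepsilon_k=C\kappa^k$.

Since $U$ is Riemann integrable, there are nonnegative continuous functions $U_k^\pm$ with compact support such that $\int U_k^\pm\to\int U$ and
$$e^{\varepsilon_k}U_k^-(z')\le U(z)\le e^{-\varepsilon_k}U_k^+(z')\qquad\text{for }|z-z'|\le\varepsilon_k .$$
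For $\psi$ as in §4.4, put
$$N_{k,t}(\psi)=\sqrt t\,e^{-Ht}\sum_{n\ge k}\ \sum_{x\in\mathcal M(n,t)}\psi(x).$$
By (10), this lies between the two numbers $\sqrt t\int U_k^\pm(z-\mathbf t)\,d\nu(z)$. Proposition 6 therefore gives
$$
c_k^-\mu(\psi)\le\liminf_{t\to\infty}N_{k,t}(\psi)\le\limsup_{t\to\infty}N_{k,t}(\psi)\le c_k^+\mu(\psi),\tag{11}
$$
where the constants $c_k^\pm$ do not depend on $\psi$ and tend to $K/\tau$ as $k\to\infty$.

**Removing the weight $1/n$.** Define
$$\psi_k(x)=\frac\xi k+\sup_{[x_1\dots x_k]}\Big|\frac{S_kf}k-\tau\Big| .$$
By (D), $\psi_k\le C/k+|S_kf/k-\tau|$. So $\psi_k\in L^2(\mu)$, and $\mu(\psi_k)\to0$ by the mean ergodic theorem.

Let $x\in\mathcal M(n,t)$ with $n\ge k$. The functions $f$ and $S_kf/k$ have the same average along the periodic orbit of $x$. Therefore
$$
\Big|\frac tn-\tau\Big|\le\frac\xi k+\Big|\frac{S_nf(x)}n-\tau\Big|\le\frac1n\sum_{j=0}^{n-1}\psi_k(\sigma^jx).
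$$
Since $\sigma$ permutes $\mathcal M(n,t)$, summing over $x$ gives
$$\sum_{x\in\mathcal M(n,t)}\Big|\frac tn-\tau\Big|\le\sum_{x\in\mathcal M(n,t)}\psi_k(x).$$
For each of the finitely many $n<k$, (G), (D) and Chebyshev's inequality give
$$e^{-Ht}\,\#\mathcal M(n,t)\le C\mu\{S_nf>t-C\}=O(t^{-2}).$$

Now let $p$ be a cylinder of length at most $k$, or $p=\Sigma$. The last two estimates show that
$$
\big|\,t^{3/2}e^{-Ht}M_p(t)-\tau N_{k,t}(1_p)\big|\le N_{k,t}(\psi_k)+o(1)\qquad(t\to\infty).
$$
Apply (11) to $1_p$ and to $\psi_k$, and then let $k\to\infty$. We obtain $t^{3/2}e^{-Ht}M_p(t)\to K\mu(p)$. ∎

**Remark.** Summing over $n$ first is also what allows the proof to work under independence alone. Independence keeps $1$ out of the spectrum of $L_\theta$ for $\theta\neq0$. It does not imply the exponential decay of $L_\theta^n$ asserted in [KM, Corollary 2.9(5)].

For example, on the full shift over $\{1,2,\dots\}$ take
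$$f(x)=\sqrt2+\lfloor\log x_1\rfloor,\qquad g=f+1_{[4]}+\sqrt2\,1_{[5]}.$$
The values of $(f,g-f)$ at the fixed points $1^\infty,3^\infty,4^\infty,5^\infty$ generate the dense group $(\mathbb Z+\sqrt2\,\mathbb Z)^2$, and (KM) holds with $d(f)=1$. Yet $L_{(2\pi,0)}=e^{2\pi i\sqrt2}L$ has spectral radius one. Theorems 1 and 2 cover this example.

## 5. Cusped Hitchin representations

For completeness we derive the geometric theorem of [KM]. The geometric inputs are the ones used there, and we claim no novelty in this section.

Let $\Gamma$ be a non-elementary, torsion-free, geometrically finite Fuchsian group that is not convex cocompact. Let $\rho,\eta:\Gamma\to\mathrm{SL}(d,\mathbb R)$ be cusped Hitchin representations. Assume that, as a representation into $\mathrm{PGL}(d,\mathbb R)$, $\eta$ is conjugate to neither $\rho$ nor its dual. Let $\phi$ be a nonzero nonnegative combination of the simple roots. Let $\ell^\phi_\rho(\gamma)$ be the value of $\phi$ on the Jordan projection of $\rho(\gamma)$.

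**Corollary 7.** *Let $m$ be the slope of the normal at a point $(a,b)$ of the Manhattan curve of $(\rho,\eta,\phi)$. Let $N(t)$ be the number of conjugacy classes $[\gamma]$ with $(\ell^\phi_\rho(\gamma),\ell^\phi_\eta(\gamma))\in I(t)$. Then $t^{-1}\log N(t)\to a+mb$.*

*Proof.* By [BCKM, Theorem D and Lemma 3.2] and the coding recalled there, there are a shift $\Sigma$ and potentials $f,g$ satisfying (KM), except possibly for independence. Hyperbolic conjugacy classes correspond to loops up to rotation, and the period of a loop is the pair of lengths of its class. All other classes have length zero. The Manhattan curve of $(\rho,\eta,\phi)$ is by definition that of $(f,g)$.

Thus $M(t)\le N(t)\le CtM(t)$ for large $t$. By Theorem 1, it remains to check independence. We follow the argument of Dai and Martone [DM].

By [Sam, Theorem B and its corollary on irreducibility], the Lie algebras $\mathfrak h_\rho,\mathfrak h_\eta$ of the Zariski closures of the two images belong, up to conjugacy, to the following list: $\mathfrak{sl}_d$, the principal $\mathfrak{sl}_2$, $\mathfrak{sp}_d$ for even $d$, split $\mathfrak{so}_d$ for odd $d$, and split $\mathfrak g_2$ for $d=7$.

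Each of these algebras is simple and acts absolutely irreducibly on $\mathbb R^d$, with totally ordered weights. So each length function is a nonzero linear form of the Jordan projection of the corresponding subgroup. Also, every isomorphism between members of the list is a conjugation in $\mathrm{GL}(d,\mathbb R)$, possibly composed with $X\mapsto-X^\top$.

By Goursat's lemma, the Lie algebra of the Zariski closure of $(\rho,\eta)(\Gamma)$ is either $\mathfrak h_\rho\oplus\mathfrak h_\eta$ or the graph of an isomorphism. In the second case, after conjugating and possibly dualizing $\eta$, it is the diagonal. The diagonal is normalized by every $(\rho(\gamma),\eta(\gamma))$, so $\eta(\gamma)^{-1}\rho(\gamma)$ is scalar by Schur's lemma. Our hypothesis excludes this.

So the Lie algebra is the direct sum. Benoist's theorem [BQ, Proposition 9.8] states that the Jordan projections of a Zariski dense subgroup of a connected semisimple real algebraic group generate a dense subgroup of the Cartan subspace. Apply it to a finite-index subgroup of $(\rho,\eta)(\Gamma)$ contained in the identity component. The pairs of lengths then generate a dense subgroup of $\mathbb R^2$, which gives independence. ∎
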